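# A short proof that one far-field pattern determines an impedance polygon or polyhedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Vashisth proved that a connected polygon and its constant surface impedance are determined by the far-field pattern of one plane wave. Their proof rests on a non-local reflection principle for the Robin condition. We give a short proof that uses only odd reflection and a billiard path. The same proof covers non-convex and disconnected polyhedra in every dimension, with a different impedance on each face.

## 1. Introduction

Fix $n\ge2$, $k>0$ and a unit vector $d\in\mathbb R^n$. A *solution* always means a solution of $\Delta v+k^2v=0$. A solution defined outside a ball is *radiating* if $r^{(n-1)/2}(\partial_rv-ikv)\to0$ uniformly as $r=|x|\to\infty$.

A *polyhedral obstacle* is the interior $D$ of a nonempty finite union of closed $n$-simplices such that $G=\mathbb R^n\setminus\overline D$ is connected. Its boundary consists of finitely many flat faces, with outward normal $\nu$. Let $\lambda\ge0$ be constant on each face. The *total field* is a solution $u$ in $G$, of class $H^1$ on bounded parts of $G$, with

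$$
u=e^{ikx\cdot d}+u^s,\qquad u^s\text{ radiating},\qquad \partial_\nu u+i\lambda u=0\ \text{ on the faces of }D .
$$

Its *far-field pattern* $u^\infty$ is defined by $u^s(r\hat x)=r^{-(n-1)/2}e^{ikr}\big(u^\infty(\hat x)+O(1/r)\big)$.

**Theorem 1.** *If two polyhedral obstacles $(D,\lambda)$ and $(D',\lambda')$ have the same far-field pattern for one wave number $k$ and one direction $d$, then $D=D'$ and $\lambda=\lambda'$.*

The main theorem of Hu and Vashisth [HV, Theorem 1.1] is the case where $n=2$, the obstacles are connected, and $\lambda,\lambda'$ are positive constants.

### Previous results

Single-wave uniqueness is known for sound-soft polyhedra [CY, AR, LZ1] and for sound-hard ones [EY1, EY2]. Partially coated obstacles were considered in [LZ2], but [HV] points out a gap in that argument concerning the orientation of normals. In three dimensions there are results for impedance polyhedra under convexity or other geometric restrictions [CDLZ, HVY], and for nowhere analytic impedances [DLT].

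For arbitrary polygons with constant impedance, the only proof I know is that of [HV]. The 2026 papers [DLT, HRV] still cite it for this result, and [DLT] records that the constant-impedance result is available only in two dimensions. That proof has four parts:

1. a non-local Robin extension formula for harmonic functions, obtained from the theory of the Schwarz function;
2. its transfer to the Helmholtz equation through a Robin Green function;
3. an extension theorem for infinite sectors;
4. a case distinction taken from [EY1], followed by an iteration of the extension operators that relies on a lemma of [EH].

### What is new

The proof below needs no Robin extension operator, Robin Green function, sector theorem or case distinction. It quotes only textbook facts, and it gives the more general Theorem 1 at no extra cost.

The idea is that $u$ itself never has to be extended. It is enough to extend $Qu$ across the obstacle, where $Q$ is any product of first-order operators $\partial_a+i\mu$. We fold a path leading far away into a billiard path in the gap between the two obstacles. Each bounce costs one odd reflection and adds one factor to $Q$.

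The ingredients have precedents. The gap domain is Schiffer's (see [LP]). Reflecting along a path to infinity comes from [AR, LZ1] and is used in [EH, HV]. Folding is the standard device of polygonal billiards. The oddness of $(\partial_\nu+i\lambda)u$ underlies the classical Robin reflection formula [DL]. Products of first-order boundary operators appear in Lewy's work on sloping beaches [L1].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is a supplement that also recovers the secondary result of [HV], on variable impedance.

## 2. Textbook facts

We use the following; see [CK, Chapters 2–3] and [Mc, Chapters 4 and 9].

**(F1)** Solutions are real analytic. The total field is $C^\infty$ up to the relative interior of each face.

**(F2)** Suppose two solutions on the two halves of a ball are smooth up to the dividing hyperplane and have the same Cauchy data there. Then together they form a solution in the ball. In particular, if such a solution on one half vanishes on the hyperplane, its odd extension is a solution.

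**(F3)** A radiating solution tends to $0$ at infinity, and its derivatives are radiating. (Both follow from Green's representation formula.) If its far-field pattern is zero, it vanishes outside a ball (Rellich's lemma). A radiating solution defined on all of $\mathbb R^n$ is zero.

A *Robin operator* will mean an operator

$$L=\partial_a+i\mu,\qquad a\in\mathbb R^n,\quad |a|=1,\quad \mu\in\mathbb R,$$

where $\partial_a=a\cdot\nabla$. Let $\mathcal P$ be the set of finite products of Robin operators, including the identity. These operators commute and map solutions to solutions. If $\sigma$ is the reflection in a hyperplane and $Q\in\mathcal P$, the chain rule gives

$$
(Qw)\circ\sigma=Q^\sigma(w\circ\sigma), \tag{1}
$$

where $Q^\sigma\in\mathcal P$ is obtained by reflecting each direction $a$ in $Q$.

## 3. Proof of Theorem 1

Let $u,u'$ be the total fields and $G,G'$ the exteriors. Fix a ball $B_R=\{|x|<R\}$ containing $\overline D\cup\overline{D'}$.

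Fix a finite family $\mathcal H$ of hyperplanes such that every face of $D$ or $D'$ lies in one of them, and every point of the relative boundary of a face lies in at least two. For polygons, take the lines containing the sides.

Call a point *flat* if it lies on exactly one $H\in\mathcal H$. A small ball centred at a flat point is cut by $H$ into two open *halves*, which miss $\partial D\cup\partial D'$.

Suppose that $D\ne D'$.

### Step 1. The gap

Let $E$ be the unbounded component of $G\cap G'$, so that $\partial E\subset\partial D\cup\partial D'$. By (F3) and analyticity, $u=u'$ in $E$. Since $G\neq G'$, we may assume by symmetry that $E\ne G$. Put

$$\Omega=G\setminus\overline E .$$

This set is open, lies in $B_R$, and has $\partial\Omega\subset\partial D\cup\partial E\subset\bigcup\mathcal H$. It is also nonempty. Indeed, the connected set $G$ contains a point of $\partial E$. That point lies on $\partial D'$, and the points of $D'$ near it belong to $\Omega$.

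We need one property of $\Omega$:

> $(*)$ Let $y\in\partial\Omega$ be flat, lying on $H\in\mathcal H$. Let $B$ be a small ball centred at $y$, with a half $B^+\subset\Omega$. Then $u|_{B^+}$ is smooth up to $B\cap H$ and satisfies $Lu=0$ there, for some Robin operator $L$.

If $y\in\partial D$, this is the boundary condition of $u$. Otherwise $y\in G\cap\partial E\subset\partial D'$. Then $u$ is analytic in $B$, and one half of $B$ lies in $E$, where $u=u'$. So $u$ satisfies the boundary condition of $u'$ on $B\cap H$. This proves $(*)$. The orientation of the normal will play no role.

### Step 2. Folding a path into the gap

The reflections in the members of $\mathcal H$ generate a countable group $\Gamma$ of isometries. Call the hyperplanes $gH$, for $g\in\Gamma$ and $H\in\mathcal H$, *mirrors*.

Since $G$ is connected, there is a polygonal path $\gamma:[0,T]\to G$, parametrised by arc length, with

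$$\gamma(0)\in\Omega,\qquad|\gamma(T)|>3R .$$

We may take $\gamma$ *generic*: no vertex, including the two ends, lies on a mirror, and no point of $\gamma$ lies on two mirrors. To arrange this, move the vertices slightly, one after another. Each need only avoid countably many hyperplanes, namely the mirrors and the hyperplanes spanned by the previous vertex and an intersection of two mirrors. Every path $g\gamma$ with $g\in\Gamma$ is then generic as well.

Now follow $\gamma$, and reflect the rest of the path whenever it hits $\partial\Omega$. Precisely, put $t_0=0$ and $g_0=\mathrm{id}$. Suppose that $g_{j-1}\gamma(t)\in\Omega$ for $t$ just after $t_{j-1}$. If this remains true up to and including time $T$, stop. Otherwise let $t_j>t_{j-1}$ be the first time at which

$$y_j:=g_{j-1}\gamma(t_j)\in\partial\Omega .$$

By genericity, $t_j<T$, the point $y_j$ lies on exactly one $H_j\in\mathcal H$, and the path crosses $H_j$ transversally there. Let $\sigma_j$ be the reflection in $H_j$, and put $g_j=\sigma_jg_{j-1}$. The small half-ball at $y_j$ from which $g_{j-1}\gamma$ arrives meets $\Omega$ and misses $\partial\Omega$, so it lies in $\Omega$. The path $g_j\gamma$ re-enters this half-ball just after $t_j$, so the construction continues.

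*The construction stops.* If not, then $t_j\uparrow t_*\le T$. We have $y_j=g_j\gamma(t_j)$ and $y_{j+1}=g_j\gamma(t_{j+1})$. Hence $|y_{j+1}-y_j|\le t_{j+1}-t_j$, and $y_j$ converges to some point $z$.

Since $\mathcal H$ is finite, $z\in H_j$ for all large $j$. For those $j$ the reflection $\sigma_j$ fixes $z$, so the point $g_j^{-1}z$ does not depend on $j$. This point is $\gamma(t_*)$, because

$$|g_j^{-1}z-\gamma(t_j)|=|z-y_j|\to0 .$$

Thus, for large $j$, the mirror $g_j^{-1}H_j$ contains the two distinct points $\gamma(t_j)$ and $\gamma(t_*)$ of one segment of $\gamma$. It therefore contains the ends of that segment, contrary to genericity.

So there are finitely many bounces, say $m$. Setting $t_{m+1}=T$, we obtain arcs

$$\beta_j=g_j\gamma\big((t_j,t_{j+1})\big)\subset\Omega\cap g_jG,\qquad 0\le j\le m .$$

### Step 3. One odd reflection at each bounce

**Claim.** *For each $j=0,\dots,m$ there are $Q_j\in\mathcal P$ and a solution $f_j$ on $g_jG$ such that $Q_ju=f_j$ near $\beta_j$.*

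For $j=0$, take $Q_0=\mathrm{id}$ and $f_0=u$.

Suppose that $Q$ and $f$ work for $j-1$, and write $\sigma=\sigma_j$. Take a small ball $B\subset g_{j-1}G$ centred at $y_j$. Let $B^+\subset\Omega$ be the half in which $\beta_{j-1}$ ends and $\beta_j$ begins. By analyticity, $Qu=f$ in $B^+$.

Let $L$ be given by $(*)$. By (F2), $Lu|_{B^+}$ extends to a solution $w$ in $B$ with $w\circ\sigma=-w$. Since $L$ and $Q$ commute,

$$Qw=Lf$$

holds in $B^+$, and hence in $B$ by analyticity. Compose this identity with $\sigma$, use (1), and restrict to $B^+$. The result is

$$Q^\sigma Lu=-(Lf)\circ\sigma\qquad\text{in }B^+ .$$

Put $Q_j=Q^\sigma L$ and $f_j=-(Lf)\circ\sigma$. Then $f_j$ is a solution on $\sigma g_{j-1}G=g_jG$. The functions $Q_ju$ and $f_j$ are analytic near the connected arc $\beta_j$ and agree in $B^+$, so they agree near all of $\beta_j$. This proves the claim.

### Step 4. Conclusion

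Choose $t\in(t_m,T)$ with $|\gamma(t)|>3R$, and let $y=g_m\gamma(t)\in\beta_m\subset B_R$. The ball of radius $2R$ about $\gamma(t)$ lies in $G$. So $g_mG$ contains the ball of radius $2R$ about $y$, and hence contains $B_R$.

Thus $f_m$ is a solution on all of $B_R$. It equals $Q_mu$ near $y$, and therefore throughout $G\cap B_R$. (This set is connected, since a path in $G$ can be pushed radially into $B_R$.)

It follows that $Q_mu$ extends to a solution on $\mathbb R^n$. So does the radiating solution $Q_mu^s=Q_mu-Q_me^{ikx\cdot d}$. By (F3),

$$Q_mu^s=0 .$$

Robin operators are injective on radiating solutions outside $B_R$. Indeed, if $(\partial_a+i\mu)v=0$ there, then $|v|$ is constant on every ray parallel to $a$ outside $B_R$. These rays cover the exterior of $B_R$, and $v\to0$ at infinity, so $v=0$.

Removing the factors of $Q_m$ one at a time gives $u^s=0$ outside $B_R$, and hence in $G$. The plane wave therefore satisfies the boundary condition, which says that $k\,\nu\cdot d+\lambda=0$ on every face. But $\lambda\geq 0$, and a generic line through $D$ in direction $d$ leaves $D$ through a face with $\nu\cdot d>0$. This contradiction proves $D=D'$.

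Finally, $u=u'$ in $G$ by (F3) and analyticity, so $(\lambda-\lambda')u=0$ on the faces. If $\lambda\neq\lambda'$ on an open piece of a face, then $u=\partial_\nu u=0$ on that piece. By (F2), $u$ extends by zero across it as a solution, so $u\equiv0$ in $G$. This is impossible because $|u|\to1$ at infinity. Hence $\lambda=\lambda'$. $\qquad\blacksquare$

## 4. Supplement: variable impedance in the plane

As a by-product, [HV, Theorem 1.2] treats impedances that extend to entire functions on $\mathbb C^2$. The same folded path gives this result too.

**Theorem 2.** *For $n=2$, Theorem 1 remains true if, on each side, the impedances are nonnegative restrictions of entire functions of arc length.*

Only Step 3 needs a replacement. We use a form of Lewy's reflection law [L2], which we prove from Vekua's representation [V]. Identify $\mathbb R^2$ with $\mathbb C$. Paths are polygonal, and "continues" means "continues analytically".

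**Lemma.** *Let $v$ be a solution near $0$ with $\partial_2v+i\mu(x_1)v=0$ on the real axis, where $\mu$ is entire. Then $v$ continues along a path $\alpha$ from $0$ if and only if it continues along the conjugate path $\bar\alpha$.*

*Proof.* Write $v(z)=V(z,\bar z)$, where $V(z,\zeta)$ is holomorphic near $0\in\mathbb C^2$ and $4V_{z\zeta}+k^2V=0$. Put

$$p(z)=V_z(z,0),\qquad q(\zeta)=V_\zeta(0,\zeta),\qquad J(s)=\sum_{l\ge0}\frac{(-k^2s/4)^l}{(l!)^2}.$$

Then

$$
V(z,\zeta)=v(0)J(z\zeta)+\int_0^zJ\big((z-t)\zeta\big)p(t)\,dt+\int_0^\zeta J\big(z(\zeta-t)\big)q(t)\,dt. \tag{2}
$$

Indeed, both sides solve the equation and agree where $z\zeta=0$, and these conditions determine all Taylor coefficients.

Conversely, with $W=J\big((t-z)\bar t\,\big)$,

$$
V(z,0)=v(0)+\int_0^z\big(W\,\partial_tv\,dt+v\,\partial_{\bar t}W\,d\bar t\,\big). \tag{3}
$$

To check this, note that the form is closed because $v$ and $W$ are solutions in $t$. The integral is holomorphic in $z$ because $W$ is holomorphic in $z$ and $\partial_{\bar t}W=0$ at $t=z$. Integrating along $[0,z]$ and setting $\bar z=0$ in the resulting power series gives (3).

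Taking the integrals in (2) and (3) along paths, and applying (3) also to $v(\bar z)$, we obtain

$$
v\text{ continues along }\alpha\iff p\text{ continues along }\alpha\ \text{ and }\ q\text{ continues along }\bar\alpha. \tag{4}
$$

The boundary condition reads $V_z-V_\zeta+\mu(s)V=0$ at $z=\zeta=s$. Inserting (2) gives

$$
p(s)+\int_0^sK_1(s,t)p(t)\,dt=q(s)+\int_0^sK_2(s,t)q(t)\,dt+c(s),
$$

with $K_1,K_2,c$ entire. This is a Volterra equation for either of $p,q$ in terms of the other. Its resolvent kernel is entire, since on each bidisc the $l$-th iterated kernel is bounded by $C^l/(l-1)!$. Hence $p$ and $q$ continue along the same paths. The right side of (4) is therefore symmetric in $\alpha$ and $\bar\alpha$. $\square$

*Proof of Theorem 2.* Keep Steps 1 and 2. The coefficient $\mu$ in $(*)$ is now an entire function of arc length. By analytic boundary regularity [Mo, §6.7], a solution satisfying a Robin condition with analytic coefficient on a segment extends locally across that segment. So at each bounce $y_j$, the function $u|_{B^+}$ extends to a solution $\tilde u$ near $y_j$.

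Write $v\sim w$ at a point if the germs of $v$ and $w$ there continue along the same paths. This relation propagates along any path near which both functions are analytic. We claim that $u\sim u\circ g_j^{-1}$ on $\beta_j$.

This is trivial for $j=0$. If it holds for $j-1$, then $\tilde u\sim u\circ g_{j-1}^{-1}$ at $y_j$. The lemma then gives, at $y_j$,

$$\tilde u\sim\tilde u\circ\sigma_j\sim u\circ g_{j-1}^{-1}\circ\sigma_j=u\circ g_j^{-1},$$

and this propagates along $\beta_j$.

As in Step 4, $g_mG\supset B_R$. So the germ of $u$ at $y$ continues along every path in $B_R$. By the monodromy theorem it extends to a solution on $B_R$. The rest of Step 4 now applies with $Q_m=\mathrm{id}$. $\qquad\blacksquare$

## References

[AR] G. Alessandrini, L. Rondi, Determining a sound-soft polyhedral scatterer by a single far-field measurement, *Proc. Amer. Math. Soc.* 133 (2005), 1685–1691.

[CDLZ] X. Cao, H. Diao, H. Liu, J. Zou, Two single-measurement uniqueness results for inverse scattering problems within polyhedral geometries, arXiv:2111.13886.

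[CK] D. Colton, R. Kress, *Inverse Acoustic and Electromagnetic Scattering Theory*, 4th ed., Springer, 2019.

[CY] J. Cheng, M. Yamamoto, Uniqueness in an inverse scattering problem within non-trapping polygonal obstacles with at most two incoming waves, *Inverse Problems* 19 (2003), 1361–1384.

[DL] J. B. Diaz, G. S. S. Ludford, Reflection principles for linear elliptic second order partial differential equations with constant coefficients, *Ann. Mat. Pura Appl.* 39 (1955), 87–95.

[DLT] H. Diao, H. Liu, L. Tao, Stably determining a generalised impedance obstacle from a single far-field pattern, arXiv:2604.12835.

[EH] J. Elschner, G. Hu, Uniqueness and factorization method for inverse elastic scattering with a single incoming wave, arXiv:1904.05093.

[EY1] J. Elschner, M. Yamamoto, Uniqueness in determining polygonal sound-hard obstacles with a single incoming wave, *Inverse Problems* 22 (2006), 355–364.

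[EY2] J. Elschner, M. Yamamoto, Uniqueness in determining polyhedral sound-hard obstacles with a single incoming wave, *Inverse Problems* 24 (2008), 035004.

[HRV] G. Hu, V. Rana, M. Vashisth, Uniqueness in inverse elastic scattering from traction-free polygonal obstacles with a single incoming wave, arXiv:2610.11535.

[HV] G. Hu, M. Vashisth, Uniqueness to inverse acoustic scattering from coated polygonal obstacles with a single incoming wave, arXiv:2005.04676.

[HVY] G. Hu, M. Vashisth, J. Yang, Inverse time-harmonic electromagnetic scattering from coated polyhedral scatterers with a single far-field pattern, arXiv:2004.04392.

[L1] H. Lewy, Water waves on sloping beaches, *Bull. Amer. Math. Soc.* 52 (1946), 737–775.

[L2] H. Lewy, On the reflection laws of second order differential equations in two independent variables, *Bull. Amer. Math. Soc.* 65 (1959), 37–58.

[LP] P. D. Lax, R. S. Phillips, *Scattering Theory*, Academic Press, 1967.

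[LZ1] H. Liu, J. Zou, Uniqueness in an inverse acoustic obstacle scattering problem for both sound-hard and sound-soft polyhedral scatterers, *Inverse Problems* 22 (2006), 515–524.

[LZ2] H. Liu, J. Zou, On unique determination of partially coated polyhedral scatterers with far field measurements, *Inverse Problems* 23 (2007), 297–308.

[Mc] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[Mo] C. B. Morrey, *Multiple Integrals in the Calculus of Variations*, Springer, 1966.

[V] I. N. Vekua, *New Methods for Solving Elliptic Equations*, North-Holland, 1967.
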